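\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\defi}[1]{\textbf{#1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rt}{{\mathsf r}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Landslide sandpile model]{Partition Function and Mixing Time of the Landslide Sandpile Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landslide sandpile model of Ayyer, Schilling, Steinberg and Thi\'ery is a nonabelian Markov chain on an arborescence. We determine its partition function for all arborescences and all thresholds. On a line, this proves their conjecture.

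We also find the best possible threshold-independent bound on the rate of convergence. It replaces the number of vertices in their mixing time estimate by the height plus the logarithm of the number of leaves. On a line, we determine the mixing time up to universal constants for all thresholds and probabilities, and we characterize cutoff. The proofs use a recursion for resolvents and a first-in first-out labelling of the grains.
\end{abstract}

\maketitle

\section{Introduction}

Sandpile models describe grains that accumulate on the vertices of a graph and are redistributed by toppling. Much of the theory of the abelian sandpile model~\cite{Dhar} rests on the fact that its operators commute. Ayyer, Schilling, Steinberg and Thi\'ery~\cite{ASST} introduced two nonabelian relatives as models of transport between reservoirs. In both, sand enters a rooted tree at the leaves and exits at the root, and every vertex has its own capacity and toppling probability.

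In their \defi{Landslide sandpile model}, a toppling moves all the grains of a vertex. They showed that the operators generate an $\mathcal R$-trivial monoid and deduced all the eigenvalues. They also bounded the mixing time on $n$ vertices by $2(n+c-1)/p_x$, where $p_x$ is the smallest toppling probability and $e^{-c}$ is the accuracy, and remarked that there was room for improvement. They found the stationary distribution when all vertices other than the root have capacity one. For other capacities they conjectured a formula for its denominator, the partition function, on a line. They mention a more complicated conjecture for trees without stating it.

General theories developed since then write stationary distributions as sums of rational functions~\cite{ASST2,RS19}, and bound mixing times from above by the time a monoid walk needs to reach a constant map~\cite{BD,ASST2,RS22}. These methods do not decide which denominators cancel, and they give no lower bounds. To our knowledge, the conjecture has remained open and the bound of~\cite{ASST} has not been improved.

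We compute the partition function on every arborescence. Its factors correspond to certain eigenvalues, and their exponents are the sizes of the largest Jordan blocks. The main difficulty is to show that no further cancellation occurs. Some cancellation does occur: a leaf of capacity one turns a Poisson input into a Poisson output, as in Burke's theorem for queues~\cite{Burke}. We then find the optimal bound on the rate of convergence among all bounds that, like that of~\cite{ASST}, do not depend on the capacities. On a line we go further and show that the mixing time is always comparable to the mean time a grain spends in the system. Here we borrow Little's law~\cite{Little} and a variance estimate of Aldous~\cite{Aldous}. For a branching tree with prescribed capacities, we do not determine the order of the mixing time in general.

Section~\ref{sec:results} recalls the model and states the results. Section~\ref{sec:res} develops the recursion for resolvents. The partition function is computed in Section~\ref{sec:stat}. The statements on convergence are proved in Section~\ref{sec:mix}.

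\section{Definition of the model and statement of results}\label{sec:results}

\subsection{Arborescences}
An \defi{arborescence} is a finite tree with all edges directed towards a root $\rt$. Let $V$ be its vertex set, $n=|V|$, and $L$ the set of leaves (vertices without children). Write $v^\downarrow$ for the path from $v$ to $\rt$, and $u\le v$ if $u\in v^\downarrow$. Each vertex has a \defi{threshold} $T_v\ge1$, and the states are the vectors $t=(t_v)_{v\in V}$ with $0\le t_v\le T_v$. We put $|t|=\sum_v t_v$ and $\supp t=\{v\mid t_v>0\}$.

A grain dropped at $v$ settles at the first vertex of $v^\downarrow$ that is not full. It is \defi{ejected} if there is no such vertex. The \defi{source operator} $\sigma_\ell$ drops a grain at the leaf $\ell$. The \defi{topple operator} $\tau_v$ empties $v$ and drops its grains at the parent of $v$, or ejects them if $v=\rt$. Each step of the chain applies $\tau_v$ with probability $x_v>0$ or $\sigma_\ell$ with probability $y_\ell>0$. Acting on column vectors, the transition matrix is $I+Q$, where
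\[
Q=\sum_{v\in V}x_v(\tau_v-I)+\sum_{\ell\in L}y_\ell(\sigma_\ell-I).
\]
The chain is ergodic~\cite[Proposition 2.7]{ASST}, and we denote its stationary distribution by $\pi$. For $S\subseteq V$, set
\[
x_S=\sum_{v\in S}x_v,\qquad Y_S=\sum_{\ell\in L,\ \ell^\downarrow\cap S\ne\emptyset}y_\ell,\qquad \lambda_S=x_S+Y_S,
\]
and abbreviate $Y_v=Y_{\{v\}}$. By~\cite[Theorem 2.10]{ASST}, the eigenvalues of $Q$ are the $-\lambda_S$, with multiplicities $\prod_{v\in S}T_v$. (Our $S$ is the complement of theirs.)

\subsection{The partition function}
As in~\cite[Example 2.1]{ASST}, regard the $x_v$ and $y_\ell$ as independent variables. The equations $Q\pi=0$ and $\sum_t\pi(t)=1$ make each $\pi(t)$ a rational function. The \defi{partition function} $Z$ is their least common denominator, defined up to a constant.

Call $v\in S$ \defi{exposed} in $S$ if it is the first vertex of $S$ on $\ell^\downarrow$ for some leaf $\ell$, and put
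\[
\nu(S)=\sum_{v\text{ exposed in }S}(T_v-1).
\]
A vertex $v$ is \defi{thick} if $T_u\ge2$ for some $u\ge v$, and \defi{thin} otherwise. A nonempty set $S$ is \defi{admissible} if it has a least element and all its other elements are thick.

\begin{thm}\label{thm:Z}
For every arborescence and all thresholds,
\[
Z=\prod_{S\text{ admissible}}\lambda_S^{\,1+\nu(S)}.
\]
\end{thm}

\begin{eg}
Take two leaves $a,b$ attached to the root, with $T_a,T_b\ge2$. Then
\[
Z=\lambda_{\{a\}}^{T_a}\,\lambda_{\{b\}}^{T_b}\,\lambda_{\{\rt\}}^{T_\rt}\,
\lambda_{\{a,\rt\}}^{T_a+T_\rt-1}\,\lambda_{\{b,\rt\}}^{T_b+T_\rt-1}\,\lambda_{\{a,b,\rt\}}^{T_a+T_b-1}.
\]
\end{eg}

The exponents have a spectral meaning, which refines the eigenvalue theorem of~\cite{ASST}.

\begin{prop}\label{prop:jordan}
Over the field of rational functions in the $x_v$ and $y_\ell$, the minimal polynomial of $Q$ is $\prod_{S\subseteq V}(u+\lambda_S)^{1+\nu(S)}$.
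\end{prop}

We prove Proposition~\ref{prop:jordan} in Section~\ref{sec:res} and Theorem~\ref{thm:Z} in Section~\ref{sec:stat}.

\subsection{Rate of convergence}
Let $d(k)$ be the total variation distance from $\pi$ after $k$ steps, maximized over the initial state. Put $\tmix(\epsilon)=\min\{k\mid d(k)\le\epsilon\}$ and $\tmix=\tmix(1/4)$.

Let $G$ be the first time at which, for every leaf $\ell$, the topple operators along $\ell^\downarrow$ have occurred in order from $\ell$ to $\rt$, not necessarily consecutively. The law of $G$ does not depend on the thresholds.

\begin{thm}\label{thm:rate}
For all thresholds and all $k$, we have $d(k)\le\P(G>k)$. If all thresholds equal $T$, then
\[
d(k)\ge\P(G>k)-\frac1T\sum_{v\in V}\frac{Y_v}{x_v}.
\]
Hence, for every arborescence, all probabilities and every $k$, the supremum of $d(k)$ over all thresholds is exactly $\P(G>k)$.
\end{thm}

Let $p_x=\min_vx_v$, and let the \defi{height} $h$ be the largest number of vertices on a path $\ell^\downarrow$.

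\begin{cor}\label{cor:rate}
For $c>0$, we have $d(k)\le e^{-c}$ as soon as
\[
k\ge \frac{2(h-1+\log|L|+c)}{p_x}.
\]
If all operators are equally likely, then the largest value of $\tmix$ over all thresholds is of order $n(h+\log n)$. If moreover $h=O(\log n)$, then $\tmix$ is of order $n\log n$ for every choice of thresholds.
\end{cor}

Since $h+|L|-1\le n$, the first bound is never larger than that of~\cite{ASST}. On the complete binary tree with equally likely operators, it lowers their estimate from order $n^2$ to the true order $n\log n$.

\subsection{The one-dimensional model}
Let the arborescence be the line $1\to2\to\dots\to n$, with source operator $\sigma$ of probability $y$. The only exposed site of a nonempty set $S$ is the one with the smallest label. Thus Theorem~\ref{thm:Z} gives the formula conjectured in~\cite[Conjecture 2.14]{ASST}.

\begin{cor}
If $i_0$ is the first site with $T_{i_0}>1$, then
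\[
Z=\prod_{i<i_0}(y+x_i)\prod_{\emptyset\ne S\subseteq\{i_0,\dots,n\}}(y+x_S)^{T_{\min S}}.
\]
\end{cor}

Let the grains leave every site in the order in which they arrived. Let $W$ be the number of steps that a newly added grain spends on the line, and put $\mu=\E_\pi|t|/y$. A sequence of chains has \defi{cutoff} if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for all $0<\epsilon<1$.

\begin{thm}\label{thm:line}
The following hold for all thresholds and probabilities.
\begin{enumerate}
\item We have $\E W=\mu$ and
\[
\sum_{i=1}^n\frac1{x_i+y}\le\mu\le\sum_{i=1}^n\frac1{x_i},\qquad \frac{\mu}{125}\le\tmix\le4\mu.
\]
\item A sequence of lines with $\mu\to\infty$ has cutoff if and only if $W/\mu\to1$ in probability. In that case $\tmix(\epsilon)\sim\mu$ for all $0<\epsilon<1$.
\item Cutoff occurs whenever $p_x\mu\to\infty$. In particular, if all operators are equally likely and $n\to\infty$, it occurs for every choice of thresholds.
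\end{enumerate}
\end{thm}

\section{Resolvents}\label{sec:res}

In this section and the next we use the continuous-time chain with generator $Q$, which has the same stationary distribution. Identities proved for positive rates are identities of rational functions. In this section sources may sit at arbitrary vertices, and the definitions of $Y_S$ and of exposed vertices then refer to sources instead of leaves. Let $Y$ be the total source rate.

\subsection{Removing the root}
Let $A(z)$ be obtained from $Q$ by giving the factor $z^k$ to each transition that ejects $k$ grains. Thus $A(1)=Q$, and $K=A(0)$ generates the chain killed at its first ejection. Let $R(u,z)=(u-A(z))^{-1}$. This is the Laplace transform in time of the transition probabilities, with $z$ marking the number of ejected grains.

Primes refer to the forest on $V'=V\setminus\{\rt\}$, which evolves autonomously. In $A'(z)$, the variable $z$ marks grains delivered to $\rt$, including those from a source at $\rt$. Expand $R'(u,z)=\sum_kR'_k(u)z^k$, with $R'_k=0$ for $k<0$. Let $R_{k,i}$ be the block of $R$ that takes $i$ grains at the root to $k$ grains at the root. Then
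\begin{gather}
R_{k,i}(u,z)=R'_{k-i}(u+x_\rt)+x_\rt z^iR'_k(u+x_\rt)R'(u,z)\qquad(k<T_\rt),\label{eq:rec}\\
\sum_{k=0}^{T_\rt}z^kR_{k,i}(u,z)=z^iR'(u,z).\label{eq:sum}
\end{gather}
The first term of \eqref{eq:rec} accounts for histories in which the root never topples. The second splits a history at the last toppling of the root, after which exactly $k$ grains are delivered. Equation \eqref{eq:sum} expresses conservation of grains. Splitting the stationary process at the last toppling of the root gives likewise
\begin{equation}\label{eq:pi}
\pi(\cdot,k)=x_\rt R'_k(x_\rt)\pi'\quad(k<T_\rt),\qquad\sum_{k=0}^{T_\rt}\pi(\cdot,k)=\pi'.
\end{equation}
Here $\pi'$ is the product of the stationary distributions of the subtrees at the children of $\rt$.

Put $\lambda_S(z)=x_S+Y-z(Y-Y_S)$. For $S\subseteq V'$, let $\eta(S)=1$ if $Y_S\neq Y$, and $\eta(S)=0$ otherwise. The root is exposed in $S\cup\{\rt\}$ exactly when $\eta(S)=1$, so
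\begin{equation}\label{eq:nu}
\nu(S\cup\{\rt\})=\nu(S)+(T_\rt-1)\eta(S),\qquad\lambda_{S\cup\{\rt\}}(z)=x_\rt+x_S+Y.
\end{equation}

\begin{lem}\label{lem:den}
The product $\prod_{S\subseteq V}(u+\lambda_S(z))^{1+\nu(S)}$ is a common denominator for the entries of $R(u,z)$. The same holds for $R'(u,z)$, with the product taken over $S\subseteq V'$. The matrix $R'_k(u)$ has the common denominator
\begin{equation}\label{eq:denk}
\prod_{S\subseteq V'}(u+x_S+Y)^{1+\nu(S)+k\eta(S)}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$. Recall that a monic polynomial in $u$ clears the denominators of a resolvent if and only if it annihilates the matrix.

The matrix $A'(z)$ is the Kronecker sum of the matrices of the subtrees at the children $c$ of $\rt$, plus a scalar for the sources at $\rt$. Eigenvalues add, and they add up to the $-\lambda_S(z)$. The function $\nu$ is also additive over the subtrees. Finally, commuting matrices with $N_c^{\nu_c+1}=0$ satisfy $(\sum N_c)^{1+\sum\nu_c}=0$. This proves the claim for $R'$.

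Expanding in powers of $z$ gives \eqref{eq:denk}. The claim for $R$ now follows from \eqref{eq:rec}, \eqref{eq:sum} and \eqref{eq:nu}. Solving \eqref{eq:sum} for the last block creates no pole at $z=0$, since $R$ is regular there.
\end{proof}

\subsection{Leading coefficients}
Let $\Pi_S$ be the coefficient of $(u+x_S+Y)^{-1-\nu(S)}$ in the Laurent expansion of $R(u,0)$ at $u=-x_S-Y$. Define $\Pi'_S$ in the same way. The rows of $\Pi_S$ are left eigenvectors of $K$, or zero.

Suppose $S\subseteq V'$, and that $k=0$ or $\eta(S)=1$. Expanding $(u+\lambda_S(z))^{-1-\nu(S)}$ in $z$ shows that, near $u=-x_S-Y$,
\begin{equation}\label{eq:top}
R'_k(u)=\binom{\nu(S)+k}{k}\frac{(Y-Y_S)^k\,\Pi'_S}{(u+x_S+Y)^{1+\nu(S)+k}}+\text{less singular terms}.
\end{equation}

A \defi{move} is a transition that changes the state and ejects nothing. A move adds a grain or carries grains towards the root, so the graph of moves is acyclic. The diagonal entry of $K$ at $t$ is $-Y-x_{\supp t}$.

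Let $1_S$ be the state with one grain on each vertex of $S$ and none elsewhere. No other state with support $S$ can reach $1_S$ by moves, because it has too many grains. Hence there is a unique row vector $f_S$ that vanishes on the states that cannot reach $1_S$ and satisfies $f_S(1_S)=1$ and
\begin{equation}\label{eq:f}
(x_{\supp t}-x_S)f_S(t)=\sum_{\text{moves }t\to t'}\mathrm{rate}(t\to t')\,f_S(t').
\end{equation}
Equation \eqref{eq:f} says that $f_SK=-(x_S+Y)f_S$. By uniqueness, the corresponding vector $f'_S$ of the forest is the tensor product of those of its components.

\begin{lem}\label{lem:row}
The vector $f_S$ lies in the row space of $\Pi_S$. For $S\subseteq V'$, the vector $f'_S$ lies in the row space of $\Pi'_S$.
\end{lem}

\begin{proof}
The matrix $\Pi'_S$ is a multinomial coefficient times the tensor product of the corresponding matrices of the subtrees. So the second claim follows by induction on $n$.

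For the first, note that in the absence of ejections an occupied root can neither topple nor overflow. Therefore $R_{k,i}(u,0)=0$ for $i>k$, and
\[
R_{0,0}(u,0)=R'_0(u),\qquad R_{k,i}(u,0)=R'_{k-i}(u+x_\rt)\quad(1\le i\le k\le T_\rt).
\]
If $\rt\notin S$, then $f_S=(f'_S,0,\dots,0)$, and block row $0$ gives the claim.

If $S=S'\cup\{\rt\}$ with $S'\subseteq V'$, use block row $k=1+(T_\rt-1)\eta(S')$. By \eqref{eq:denk} and \eqref{eq:top}, the row space of $\Pi_S$ contains a vector whose block $1$ is $f'_{S'}$ and whose higher blocks vanish. The vector $f_S$ has the same blocks of positive index. Both are eigenvectors for $-x_S-Y$, which is not an eigenvalue of $K'$. Hence their blocks of index $0$ agree as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jordan}]
By Lemma~\ref{lem:den}, it remains to show that $R(u,1)$ has a pole of order $1+\nu(S)$ at $-\lambda_S$. For $S\subseteq V'$, this holds for $R'(u,1)$ by induction and the tensor product structure, and so for $R(u,1)$ by \eqref{eq:sum}.

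For $S\cup\{\rt\}$, take $i=T_\rt$ and $k=(T_\rt-1)\eta(S)$ in \eqref{eq:rec}. The first term vanishes, and $R'(u,1)$ is regular and invertible at the pole. The claim follows from \eqref{eq:top}, because $\Pi'_S\neq0$ by Lemma~\ref{lem:row}.
\end{proof}

\section{Stationary distributions}\label{sec:stat}

\subsection{Reduction to a nonvanishing statement}
The following proposition rules out unexpected cancellation. We prove it for lines in Section~\ref{sub:line} and in general in Section~\ref{sub:tree}.

\begin{prop}\label{prop:key}
If every vertex of $S$ is thick, then the rational function $f_S\pi$ is not zero.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
By \eqref{eq:pi}, \eqref{eq:denk} and induction, $Z$ divides the product of the $\lambda_S^{1+\nu(S)}$ over all $S$ with a least element. This holds wherever the sources sit.

Next let $\ell$ be a leaf with $T_\ell=1$. Put $x=x_\ell$, $y=Y_\ell$ and $\omega=x\delta_0+y\delta_1$, and let $\sigma'$ drop a grain at the parent of $\ell$. For every vector $\alpha$ on the states of the other vertices,
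\[
\bigl[y(\sigma_\ell-I)+x(\tau_\ell-I)\bigr](\omega\otimes\alpha)=\omega\otimes y(\sigma'-I)\alpha.
\]
So $\pi$ is the product of $\omega/(x+y)$ with the stationary distribution of the model in which $\ell$ is deleted and its sources are moved to its parent. (This is a case of~\cite[Proposition 4.1]{ASST}.) Delete all thin vertices in this way. Each contributes the denominator $\lambda_{\{v\}}$, and $\lambda_S$ and $\nu(S)$ do not change for sets $S$ of thick vertices. It follows that $Z$ divides the asserted product.

Conversely, let $S$ be admissible. The marginal of $\pi$ on the subtree at the least element of $S$ is the stationary distribution of that subtree. We may therefore assume $S=S'\cup\{\rt\}$, where $S'\subseteq V'$ consists of thick vertices. Take $k=(T_\rt-1)\eta(S')$ in \eqref{eq:pi}, and view $\pi(\cdot,k)$ as a function of $x_\rt$. By \eqref{eq:top}, its coefficient of $\lambda_S^{-1-\nu(S)}$ is a nonzero multiple of $\Pi'_{S'}\pi'$. Proposition~\ref{prop:key}, applied to each component of the forest, gives $f'_{S'}\pi'\neq0$. Hence $\Pi'_{S'}\pi'\ne0$ by Lemma~\ref{lem:row}, and $\lambda_S^{1+\nu(S)}$ divides $Z$. The linear forms $\lambda_S$ are pairwise coprime, which completes the proof.
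\end{proof}

\subsection{Lines}\label{sub:line}
On a line, order the grains by age. Let $\sigma$ put a new grain on site $1$, and let $\tau_j$ carry the grains of site $j$ to site $j+1$. After either operation, let the sites $i=1,\dots,n$ in turn keep their $T_i$ youngest grains and pass the others on. The occupation numbers follow the Landslide dynamics, and an older grain is never behind a younger one. Moreover:
\begin{equation}\label{fifo}
\text{the motion of a grain is not affected by older grains.}
\end{equation}

Give $\sigma$ the weight $1$ and $\tau_i$ the weight $x_i$. For $k\ge1$, let $B_k$ be the weighted matrix of the transitions that eject exactly $k$ grains. Let $B_0$ be the weighted matrix of the moves, with diagonal entries $-x_{\supp t}$. With $D=\operatorname{diag}(y^{|t|})$, we have
\[
A(z)=D\Bigl(-y+\sum_{k\ge0}(yz)^kB_k\Bigr)D^{-1}.
\]
Put $J(a)=(a-B_0)^{-1}$. Let $\e$ and $\e^*$ be the column and row basis vectors of the empty state.

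\begin{lem}\label{lem:fifo}
We have $\pi=y^2DJ(y)B_1J(y)\e$ and
\begin{equation}\label{eq:two}
\bigl[B_2+B_1J(u)B_1\bigr]J(u)\e=u^{-1}B_1J(u)\e.
\end{equation}
\end{lem}

\begin{proof}
The stationary process is in state $t$ at time $0$ exactly when some grain, necessarily unique, has left while all later arrivals are present and form $t$. We integrate over the arrival time of that grain and use \eqref{fifo}. This shows that $\pi(t)$ is $y$ times the expected time that the chain started empty spends in state $t$ with exactly one grain ejected. Since $(-K)^{-1}=DJ(y)D^{-1}$, the first formula follows.

Again start empty. The probability that the first grain leaves without the second, and that the state is then $t$, is $y^{|t|+1}(B_1J(y)\e)(t)$. By \eqref{fifo}, this equals the probability that the second grain leaves without the third and that the state is then $t$. The first grain leaves either together with the second or before it. So the latter probability is $y^{|t|+2}$ times the $t$-entry of the left side of \eqref{eq:two} at $u=y$.
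\end{proof}

Fix $S$. Let $f$ be $f_S$ evaluated at $y=1$, and put $w=-x_S$. Then $fB_0=wf$ and $f_S=y^{|S|}fD^{-1}$. Define
\[
g(a)=fB_1J(a),\qquad\phi(u)=g(u)\e.
\]
Lemma~\ref{lem:fifo} gives $f_S\pi=y^{|S|+2}\phi(y)/(y-w)$, so we must show $\phi\ne0$.

The empty state is the only one at which $B_0$ has diagonal entry $0$, and $\e^*B_0=0$. Hence $J(a)$ has a simple pole at $0$ with residue $\gamma\e^*$, where $B_0\gamma=0$ and $\e^*\gamma=1$. Put
\[
\kappa=fB_1\gamma,\qquad\rho(a)=g(a)B_1\gamma.
\]
Thus $\phi$ has at most a simple pole at $0$, with residue $\kappa$. The next lemma proves Proposition~\ref{prop:key} for lines.

\begin{lem}\label{lem:ind}
Let $\beta=(-1)^{|S|}$ if $T_i\ge2$ for all $i\in S$, and $\beta=0$ otherwise.
\begin{enumerate}
\item The vector $g(a)$ has at most a simple pole at $a=w$, with residue $\beta f$.
\item If all sites of $S$ are thick, then either $\kappa\ne0$, or else $\beta\ne0$ and $\phi(0)\ne0$.
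\end{enumerate}
\end{lem}

\begin{proof}
We append one site at a time. We start from the line with no sites, for which $B_0=0$, $B_1=1$, $B_2=0$, $g(a)=1/a$ and $\beta=\kappa=1$.

Append a site with toppling rate $q$, and mark the objects of the longer line with a plus sign. Let $\varepsilon=1$ if the new threshold is $1$, and $\varepsilon=0$ otherwise. We write row vectors in blocks according to the number of grains on the new site. The blocks of index at least $2$ will be zero and are omitted. Solving a triangular system gives
\begin{equation}\label{eq:block}
(b_0,b_1)J^+(a)=\bigl([b_0+b_1J(a+q)B_1]J(a),\ b_1J(a+q)\bigr).
\end{equation}

\smallskip\noindent\textbf{Case 1}: the new site is not in $S^+$.
Then $w^+=w$, $f^+=(f,0)$ and $f^+B_1^+=(0,qf)$. Hence
\begin{equation}\label{eq:gap}
g^+(a)=\frac{q}{a+q-w}\,\bigl(g(a),f\bigr),
\end{equation}
and both assertions are inherited. This also shows that $\kappa=1$ when $S=\emptyset$, that is, $\e^*B_1\gamma=1$. Consequently $\rho$ always has residue $\kappa$ at $0$.

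\smallskip\noindent\textbf{Case 2}: the new site is in $S^+$.
Then $w^+=w-q$ and $f^+=(g(w-q),f)$. We need the transitions that eject one grain and leave at most one on the new site. These are the toppling of a single grain and, if $\varepsilon=1$, overflows. Therefore
\[
f^+B_1^+=(\varepsilon fB_2,\ b),\qquad\text{where } b=q\,g(w-q)+\varepsilon fB_1.
\]
The resolvent identity gives
\begin{equation}\label{eq:resid}
bJ(a+q)=q\,\frac{g(w-q)-g(a+q)}{a+2q-w}+\varepsilon g(a+q).
\end{equation}
At $a=w^+$ this has at most a simple pole, with residue $(\varepsilon-1)\beta f=\beta^+f$. Since $J(a)$ is regular there, \eqref{eq:block} proves (1).

For (2), equations \eqref{eq:block} and \eqref{eq:resid} give
\begin{align}
\phi^+(u)&=\bigl[\varepsilon fB_2+bJ(u+q)B_1\bigr]J(u)\e,\label{eq:phi}\\
\kappa^+&=\varepsilon fB_2\gamma+\varepsilon\rho(q)+q\,\frac{\rho(w-q)-\rho(q)}{2q-w}.\label{eq:kappa}
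\end{align}
We treat these as rational functions of $u$ and $q$ over the field generated by the old rates.

\smallskip\noindent\textbf{Case 2a}: $S=\emptyset$.
Here $f=\e^*$, $w=0$ and $\kappa=1$. If $\varepsilon=0$, then $\kappa^+=\frac12(\rho(-q)-\rho(q))$. This has a pole at $q=0$, so it is not zero. If $\varepsilon=1$, then $\kappa^+=\Theta(q)$, where
\[
\Theta(a)=\e^*B_2\gamma+\tfrac12\bigl(\rho(a)+\rho(-a)\bigr).
\]
The new site is thick, so some old site has threshold at least $2$. We claim that $\Theta\neq0$ for every line with such a site.

If the last site has threshold at least $2$, then $\Theta(\infty)=\e^*B_2\gamma$, which is positive for positive rates. It remains to see what happens when a site of threshold $1$ and rate $x$ is appended with $S$ kept empty. Marking the objects of that line with a tilde, we have $\tilde\e^*\tilde B_2=0$ and
\[
\tilde\gamma=\bigl(\gamma,\ J(x)B_1\gamma\bigr),\qquad
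\tilde B_1\tilde\gamma=\bigl(xJ(x)B_1\gamma,\ B_2\gamma+B_1J(x)B_1\gamma\bigr).
\]
By \eqref{eq:gap} and the resolvent identity,
\[
\tilde\rho(a)=\frac{x}{x+a}\Bigl(\e^*B_2\gamma+\frac{x\rho(a)-a\rho(x)}{x-a}\Bigr).
\]
Taking the even part in $a$ gives $\tilde\Theta(a)=x^2\Theta(a)/(x^2-a^2)$. The claim follows.

\smallskip\noindent\textbf{Case 2b}: $S\ne\emptyset$ and $\varepsilon=\beta=0$.
By induction $\kappa\ne0$. Thus $\rho$ has a pole at $0$, while it is regular at $w\ne0$ by (1). By \eqref{eq:kappa}, $\kappa^+$ has a pole at $q=w$, so it is not zero.

\smallskip\noindent\textbf{Case 2c}: $S\ne\emptyset$ and $(\varepsilon,\beta)\ne(0,0)$.
Let $j=1$ if $\kappa\neq0$, and $j=0$ otherwise. By induction, $u^j\phi(u)$ is regular and nonzero at $u=0$. By (1), $b$ is regular at $q=0$, with value $-\beta f+\varepsilon fB_1$. Also $b\gamma=q\kappa/(w-q)+\varepsilon\kappa$, so $bJ(u+q)$ has no pole along $u+q=0$ when $\kappa=0$. Hence
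\[
F(u,q)=u(u+q)^j\phi^+(u)
\]
is regular at $(0,0)$, and $F(0,q)=q^j\kappa^+$. Setting $q=0$ in \eqref{eq:phi} and using \eqref{eq:two}, we obtain
\[
F(u,0)=u^j\phi(u)\Bigl(\varepsilon-\frac{\beta u}{u-w}\Bigr).
\]
If $\varepsilon=1$, then $F(0,0)\ne0$, and so $\kappa^+\ne0$. If $\varepsilon=0$, then $\beta^+=-\beta\ne0$ and $F(u,0)$ has a simple zero at $u=0$. Thus $u^2$ does not divide $F$, which means that $\kappa^+\ne0$ or $\phi^+(0)\ne0$.
\end{proof}

\subsection{Arborescences}\label{sub:tree}
We pass from lines to trees by slowing down one branch.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use induction on the number of leaves, the case of one leaf being settled. Choose a vertex with at least two children. Choose one of its children $c$ so that, if some child is thick, then some child other than $c$ is thick. Call the subtree at $c$ the branch and the remaining arborescence the trunk. Every vertex is thick in its own part if and only if it is thick in the whole tree. Use the superscripts $1$ and $2$ for the branch and the trunk. By induction, we can fix generic positive rates for which $f_{S^1}\pi^1\neq0$ and $f_{S^2}\pi^2\ne0$.

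Multiply all toppling and source rates of the branch by $\theta$, and let $\theta\to0$. The marginal of $\pi$ on the branch is always $\pi^1$. Any limit point of $\pi$ is stationary for the chain in which only the trunk moves. Hence $\pi\to\pi^1\otimes\pi^2$.

We claim that $f_S\to f_{S^1}\otimes f_{S^2}$. Let $t=(t^1,t^2)$. There are three possibilities.
\begin{itemize}
\item If $\supp t^2=S^2$ but $t^2\ne1_{S^2}$, then the trunk has too many grains, and both sides vanish at $t$.
\item If $t^2=1_{S^2}$, then any move that changes the trunk makes $1_S$ unreachable. So \eqref{eq:f} reduces to the equation of the branch, and $f_S(t)=f_{S^1}(t^1)$ for all $\theta$.
\item If $\supp t^2\ne S^2$, then the coefficient on the left of \eqref{eq:f} tends to $x_{\supp t^2}-x_{S^2}\ne0$, and the rates of the moves of the branch tend to $0$. So \eqref{eq:f} tends to the equation of the trunk.
\end{itemize}
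The claim follows by backward induction along the acyclic graph of moves. Thus $f_S\pi\to(f_{S^1}\pi^1)(f_{S^2}\pi^2)\ne0$.
\end{proof}

\section{Rate of convergence and cutoff}\label{sec:mix}

We return to discrete time and drive all copies of the chain by the same operators. As in~\cite{BD,ASST}, $d(k)$ is at most the probability that the product of the first $k$ operators is not a constant map. We also use the bound
\begin{equation}\label{eq:flux}
x_v\,\E_\pi t_v\le Y_v.
\end{equation}
It holds because, in stationarity, grains cannot topple out of $v$ faster than they enter the subtree at $v$.

\subsection{Arborescences}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $G_v$ be the analogue of $G$ for the subtree at $v$. It is the first occurrence of $\tau_v$ after $\max_cG_c$, where $c$ runs over the children of $v$ and the empty maximum is $0$. We show by induction that all copies agree on the subtree at $v$ from time $G_v$ on. Indeed, they already agree above $v$, and $\tau_v$ empties $v$ in all of them. The subtree evolves autonomously, so they continue to agree. This proves the upper bound.

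Now let all thresholds equal $T$, and start from the full state. Place a marker on each leaf, and move it to the parent whenever the vertex it occupies topples. A full vertex stays full until it topples, and it then fills its parent. So every marker always sits on a full vertex. The last marker leaves the root at time $G$. Hence some vertex is full at time $k$ with probability at least $\P(G>k)$. By \eqref{eq:flux} and Markov's inequality, this event has $\pi$-probability at most $T^{-1}\sum_vY_v/x_v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
At each step, a marker advances with probability at least $p_x$. For $kp_x\ge h-1$, a union bound and Chernoff's inequality give
\begin{align*}
\P(G>k)&\le|L|\,\P\bigl(\mathrm{Bin}(k,p_x)\le h-1\bigr)\\
&\le|L|\exp\Bigl(-\frac{(kp_x-h+1)^2}{2kp_x}\Bigr)\le|L|\,e^{h-1-kp_x/2}.
\end{align*}
This proves the first statement.

Suppose that every operator has probability $p=1/(n+|L|)$. Then $G$ is at least a sum of $h$ independent geometric variables of mean $1/p$. It is also at least the time needed to see all $n$ topple operators. So, with probability at least $1/2$, it exceeds a constant multiple of $(h+\log n)/p$. Theorem~\ref{thm:rate} with large $T$ gives the second statement.

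For the third we use Wilson's method~\cite{Wilson}. Let $\Phi$ be the number of empty leaves minus $|L|/2$. One step multiplies the conditional mean of $\Phi$ by $1-2p$ and adds conditional variance at most $|L|p$. From the empty state, $\Phi$ therefore has mean $(1-2p)^k|L|/2$ and variance at most $|L|/2$ at every time $k$, and also in the limit. By Chebyshev's inequality, $d(k)>1/4$ as long as $(1-2p)^k\sqrt{|L|}$ exceeds a suitable constant. Since $|L|\ge n/h$, this gives the lower bound of order $n\log n$.
\end{proof}

\subsection{Lines}
Put a \defi{tagged grain} on site $1$ of an empty line at time $0$, so that it is ejected at time $W$. By \eqref{fifo}, the grains added later move in the same way for every initial state. The youngest initial grain is never behind the tagged grain, and from the full state the two coincide. So the product of the first $k$ operators is constant exactly when $W\le k$. A product with a constant factor is constant, and hence
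\begin{equation}\label{eq:sub}
d(k)\le\P(W>k),\qquad\P(W>j+k)\le\P(W>j)\,\P(W>k).
\end{equation}
From the empty state, the expected number of grains at time $k$ is $y\sum_{j<k}\P(W>j)$. Letting $k\to\infty$ gives Little's law $\E W=\mu$. By \eqref{eq:sub}, the variables $W/\mu$ have uniformly exponential tails, and
\begin{equation}\label{eq:mean}
\mu\le\frac{k}{1-\P(W>k)}.
\end{equation}

\begin{lem}\label{lem:W}
Lowering thresholds cannot increase $W$, and $\Var W\le\mu/\min(y,p_x)$.
\end{lem}

\begin{proof}
Among the tagged grain and the later ones, let $H_0$ be the number added and $H_i$ the number that have left site $i$. Then $W$ is the first time at which $H_n\ge1$. The operator $\sigma$ raises $H_0$ by one, and $\tau_j$ replaces $H_j$ by $H_{j-1}$. Afterwards $H_i$ is replaced by $\max(H_i,H_{i-1}-T_i)$ for $i=1,\dots,n$. These maps preserve the coordinatewise order and never decrease $H$, and they grow when thresholds are lowered. This gives the first claim.

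For the second we follow~\cite[Lemma 1]{Aldous}. Let $\psi(H)$ be the expected remaining time from $H$. For an operator $s$ of probability $p_s$, put $\Delta_s=\psi(H)-\psi(sH)$, which is nonnegative by monotonicity. Before time $W$ we have $\sum_sp_s\Delta_s=1$, so $\Delta_s\le1/p_s$. The martingale given by $\psi$ plus the elapsed time, stopped at $W$, thus has increments of conditional variance at most $\sum_sp_s\Delta_s^2\le1/\min_sp_s$. Summing up to time $W$ proves the claim.
\end{proof}

\begin{lem}
For integers $0\le k<k'$,
\begin{align}
2d(k)&\ge\P(W>k)-yk,\label{eq:low1}\\
d(k)&\ge\P(W>k')-\frac{4(k+k')}{y(k'-k)^2}.\label{eq:low2}
\end{align}
\end{lem}

\begin{proof}
At time $k$, the chain started full is nonempty with probability at least $\P(W>k)$. The chain started empty is nonempty with probability at most $yk$. This gives \eqref{eq:low1}.

Let $N_k\sim\mathrm{Bin}(k,y)$ count the grains added by time $k$. The chain started empty has at most $N_k$ grains at time $k$. On the event $W>k'$, the stationary chain has at least $N_{k'}$ grains at time $k'$. With $m=y(k+k')/2$, the event $|t|\ge m$ therefore shows that
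\[
d(k)\ge\P(W>k')-\P(N_{k'}<m)-\P(N_k\ge m).
\]
Chebyshev's inequality now gives \eqref{eq:low2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
The upper bound on $\mu$ follows from \eqref{eq:flux}. When all thresholds are $1$, we have $\E_\pi t_i=y/(x_i+y)$ by~\cite[Theorem 2.8]{ASST}. So Lemma~\ref{lem:W} gives the lower bound on $\mu$. Markov's inequality and \eqref{eq:sub} give $\tmix\le4\mu$.

Now let $k=\tmix$, which is at least $1$. If $yk\le1/4$, then $\P(W>k)\le3/4$ by \eqref{eq:low1}, and $\mu\le4k$ by \eqref{eq:mean}. If $yk>1/4$, then \eqref{eq:low2} gives
\[
\P(W>50k)\le\frac14+\frac{16\cdot51}{49^2}<\frac35,
\]
and so $\mu\le125k$. This proves (1).

For (2) and (3), we may pass to subsequences and assume that one of three cases holds.

\smallskip\noindent\textbf{Case 1}: $y\mu\to\infty$.
For fixed $0<a<b$, \eqref{eq:sub} and \eqref{eq:low2} give
\[
\P(W>b\mu)-o(1)\le d(\lfloor a\mu\rfloor)\le\P(W>a\mu).
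\]
So $W/\mu\to1$ implies cutoff at time $\mu$. Conversely, assume cutoff. By (1), we may assume that $\tmix/\mu\to\theta\in(0,\infty)$. The same inequalities show that $W/\mu\to\theta$ in probability, and uniform integrability forces $\theta=1$. If $p_x\mu\to\infty$, then $W/\mu\to1$ by Lemma~\ref{lem:W}.

\smallskip\noindent\textbf{Case 2}: $(y+p_x)\mu$ is bounded.
The transition matrix has the eigenvalue $1-y-p_x$. Every eigenvalue $\lambda\neq1$ satisfies $|\lambda|^k\le2d(k)$; see~\cite[Section 12.2]{LP}. Thus $d(\lfloor a\mu\rfloor)$ stays bounded away from $0$ for every $a$. By (1) there is no cutoff, and by \eqref{eq:sub} $W/\mu$ does not tend to $1$.

\smallskip\noindent\textbf{Case 3}: $y\mu$ is bounded and $p_x\mu\to\infty$.
We show that $W/\mu\to1$ and that there is cutoff at time $\mu$. Put $\xi_i=\sum_{j\le i}1/x_j$ and $\xi=\xi_n$. Since $y/p_x\to0$, part (1) gives $\mu\sim\xi$. Fix $0<\delta<\epsilon<1$.

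Start a marker on site $1$ at time $0$, and another whenever a grain is added before time $2\xi$. As before, markers advance only by topplings. A marker started at time $a$ leaves site $i$ at time $a$ plus a sum of independent geometric variables. That sum has mean $\xi_i$ and variance at most $\xi/p_x$. By Kolmogorov's inequality, all these departure times are within $\delta\xi$ of their means, except with probability at most $1/(\delta^2p_x\xi)=o(1)$.

The expected number of markers is bounded. The probability that two of them start within $3\delta\xi$ of each other is $O(\delta)$. So, with probability $1-O(\delta)-o(1)$, all markers obey the estimate above and start more than $3\delta\xi$ apart. Eventually $1/p_x<\delta\xi$, and then on this event no two markers ever share a site. The tagged grain and the later ones are thus never pushed by an overflow up to time $2\xi$, and they follow their markers. In particular $|W-\xi|\le\delta\xi$. Since $\delta$ is arbitrary, $W/\mu\to1$.

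On the same event, at time $k=\lfloor(1-\epsilon)\xi\rfloor$ the tagged grain lies in
\[
U=\{i\mid\xi_{i-1}-\delta\xi\le k\le\xi_i+\delta\xi\}.
\]
So the chain started full has a grain in $U$. By \eqref{eq:flux}, the $\pi$-probability of a grain in $U$ is at most
\[
\sum_{i\in U}\frac{y}{x_i}\le y\Bigl(2\delta\xi+\frac2{p_x}\Bigr)=O(\delta).
\]
Letting $\delta\to0$ shows that $d(k)\to1$. Together with \eqref{eq:sub}, this is cutoff at time $\mu$.

\smallskip
Finally, if all operators are equally likely, then $p_x\mu\ge n/2$ by (1). This completes the proof of (3).
\end{proof}

\end{document}
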